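\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Amp}{\operatorname{Amp}}
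\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Okounkov bodies that depend linearly on the divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d$. Extending a construction of Okounkov, Lazarsfeld--Musta\c t\u a \cite{LM} and Kaveh--Khovanskii \cite{KK} used a flag of subvarieties to attach a convex body $\Delta(\xi)\subseteq\RR^d$ to every big class $\xi\in N^1(X)_\RR$. Theorems A and B of \cite{LM} state that
\[
d!\cdot\vol_{\RR^d}\big(\Delta(\xi)\big)\ =\ \vol_X(\xi),
\]
and that these bodies are the fibres of a closed convex cone $\Delta(X)\subseteq\RR^d\times N^1(X)_\RR$. In particular,
\begin{equation}
\Delta(\xi)+\Delta(\eta)\ \subseteq\ \Delta(\xi+\eta). \tag{*}
\end{equation}
For an invariant flag on a toric variety more is true. The cone is rational polyhedral, (*) is an equality for ample classes, and the volume formula polarizes, so that intersection numbers become mixed volumes. We show here that all three properties hold locally on \emph{every} surface, for a suitable flag on a blow-up. In arbitrary dimension we obtain them up to second order.

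We first recall what is known. A single ample divisor has a rational simplex as its Okounkov body for an appropriate flag \cite{AKL}. Polyhedral global cones have been found under finiteness hypotheses, for example on surfaces whose effective cone is rational polyhedral \cite{LS}, \cite{SS}. The closest results for arbitrary varieties are due to Wilms. He proved that a suitable flag makes (*) an equality on a \emph{two-dimensional} cone of ample classes \cite{W1}. He also expressed $(A_1\cdots A_{d-1}\cdot\xi)$ as a mixed volume of Okounkov bodies, using a flag cut out by the fixed ample divisors $A_j$ \cite{W2}. For flags on $X$ itself one cannot expect linearity on an open cone. Indeed, on an abelian surface of Picard number at least three, $\Delta(\xi)$ varies non-linearly near every ample class, as was observed in \cite{LM}.

This obstruction disappears after blowing up. By a flag \emph{over} $X$ we mean a flag on a smooth variety mapping birationally onto $X$. Classes on $X$ are given the Okounkov bodies of their pull-backs, and both theorems of \cite{LM} remain valid.

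\begin{theoremalpha}\label{ThmA}
Let $X$ be a smooth projective surface of Picard number $\rho$.
\begin{enumerate}
\item[(i).] Fix any two ample classes $\xi_0,\xi_1\in N^1(X)_\RR$. There exist a flag over $X$, and a basis $f_1,\dots,f_\rho$ of $N^1(X)_\QQ$ consisting of ample classes, such that
\[
\Delta(y_1f_1+\dots+y_\rho f_\rho)\ =\ y_1\Delta(f_1)+\dots+y_\rho\Delta(f_\rho)
\]
for all $y_k\ge0$, not all zero. Each $\Delta(f_k)$ is a rational triangle or quadrilateral, and $\xi_0,\xi_1$ lie in the interior of the cone spanned by the $f_k$.
\item[(ii).] Given any big class $\xi_0\in N^1(X)_\RR$, there is a flag over $X$ for which $\Delta(X)$ coincides over a neighborhood of $\xi_0$ with a rational polyhedral cone.
\end{enumerate}
\end{theoremalpha}

\noindent No assumption is made on the effective cone. For comparison, \cite[\S6.2]{LM} shows that on a surface $\Delta(X)$ is locally polyhedral away from the right-hand ends of its fibres. Statement (ii) removes this exception. The local nature of (i) is unavoidable: with four prescribed classes in place of two it becomes false (Example \ref{Four}).

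In higher dimensions we obtain a polarized volume formula in which two arguments move independently in an open cone. Write $\MV$ for the mixed volume.

\begin{theoremalpha}\label{ThmB}
Let $X$ be a smooth projective variety of dimension $d\ge2$. Fix ample divisors $A_1,\dots,A_{d-2}$ and ample classes $\xi_0,\xi_1\in N^1(X)_\RR$. There exist a flag over $X$, and an open convex cone $U\subseteq\Amp(X)$ containing $\xi_0$ and $\xi_1$, such that
\[
d!\cdot\MV\big(\Delta(A_1),\dots,\Delta(A_{d-2}),\Delta(\xi),\Delta(\eta)\big)\ =\ (A_1\cdots A_{d-2}\cdot\xi\cdot\eta)
\]
for all $\xi,\eta\in U$.
\end{theoremalpha}

\noindent Thus one flag realizes the whole Hodge--Riemann form on $N^1(X)_\RR$ by mixed volumes. The corresponding statement for the global cone is:

\begin{corollaryalpha}\label{CorC}
For every ample divisor $A$ on $X$ there exist a flag over $X$ and a rational polyhedral cone $Q\subseteq\Delta(X)$ whose fibres satisfy
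\[
\vol_{\RR^d}\big(\Delta(\xi)\setminus Q_\xi\big)\ =\ O\big(\|\xi-A\|^3\big)\qquad\text{as }\xi\to A.
\]
\end{corollaryalpha}

The construction also controls the shape of the bodies. Moyano-Fern\'andez, Nickel and Ro\'e \cite{MNR} bounded the number of vertices of an Okounkov polygon in terms of the Picard number. They conjectured that the polygons of a single ample divisor determine the Picard number, and they proved this when it equals one. We confirm the conjecture:

\begin{theoremalpha}\label{ThmD}
Let $D$ be an ample divisor on a smooth projective surface of Picard number $\rho$. The largest number of vertices of $\Delta(D)$, among all flags over the surface, is exactly $2\rho+2$.
\end{theoremalpha}

Here is the idea of the proof of Theorem \ref{ThmA}. If $E$ is the curve of the flag, then the right-hand end of $\Delta(\xi)$ records where the ray $\xi-tE$ leaves the big cone. We want it to leave through a flat face. For this we need $\rho$ curves on $X$ that become negative definite once the single divisor $E$ is extracted. There is no reason for such curves to exist if $E$ is chosen first, so we build $E$ and the curves together. Each new curve has maximal contact with the current exceptional divisor, and the next exceptional divisor is obtained by blowing up along that curve. The pattern is borrowed from MacLane's key polynomials and the valuative tree (cf.\ \cite{FJ}). The new point is that the numerical classes of the curves can be prescribed, up to an arbitrarily small error, subject only to explicit open inequalities. These inequalities can be solved in every Lorentzian space.

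The paper is organized as follows. The valuations are constructed in \S1, and \S2 proves Theorems \ref{ThmA} and \ref{ThmD}. Theorem \ref{ThmB} and Corollary \ref{CorC} occupy \S3. The examples of \S4 show that neither the blow-up nor the localization can be omitted. We do not know whether Theorem \ref{ThmA}(i) holds in full in dimension three or more, and this is discussed in \S5.

\setcounter{section}{-1}
\section{Notation and Conventions}

\noindent(0.1) We work over $\CC$. Flags are admissible in the sense of \cite[\S1]{LM}, and $\nu$ denotes the valuation of a flag. A class and its pull-back are denoted by the same letter. The bodies $\Delta(\xi)$ are the fibres of a convex cone, so they vary continuously on the big cone. Identities among them may therefore be checked on rational classes. We say that $\Delta$ is \emph{additive} on a convex cone if (*) is an equality there.

\smallskip
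\noindent(0.2) Mixed volumes are normalized by $\MV(K,\dots,K)=\vol(K)$. They are continuous, and monotone in each argument.

\smallskip
\noindent(0.3) Let $G$ be a positive definite symmetric matrix whose off-diagonal entries are $\le0$. Then the entries of $G^{-1}$ are $\ge0$. They are all $>0$ if the graph defined by the non-zero off-diagonal entries is connected.

\smallskip
\noindent(0.4) Let $\zeta=P+N$ be the Zariski decomposition of a big class on a smooth surface. Thus $P$ is nef, and $N$ is an effective divisor whose components are orthogonal to $P$ and have negative definite intersection matrix. If $Z$ is an effective $\RR$-divisor with $(\zeta-Z)\cdot C\ge0$ for every component $C$ of $N$, then $Z\ge N$. To see this, write $N-Z=B_+-B_-$ with $B_\pm$ effective and without common components. Then $0\le(\zeta-Z)\cdot B_+\le B_+^2$, so $B_+=0$.

\smallskip
\noindent(0.5) Consider a flag $Y\supseteq E\supseteq\{x\}$ on a smooth surface, and a big rational class $\xi$ whose negative part does not contain $E$. Put $\mu=\sup\{t\mid \xi-tE\text{ is big}\}$, and let $\xi-tE=P_t+N_t$ be the Zariski decomposition for $0\le t<\mu$. By \cite[Theorem 6.4]{LM} and its proof, $E$ is not a component of $N_t$, and $\Delta(\xi)$ is the closure of the region $0\le t<\mu$, $\alpha(t)\le u\le\beta(t)$, where
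\begin{align*}
\alpha(t)\ &=\ \ord_x(N_t|_E),\\
\beta(t)\ &=\ \alpha(t)+P_t\cdot E\ =\ (\xi-tE)\cdot E-\sum_{x'\ne x}\ord_{x'}(N_t|_E).
\end{align*}

\section{Valuations Adapted to a Chain of Classes}

In this section $X$ is a smooth projective surface. We construct a divisorial valuation together with curves whose normalized classes are nearly prescribed.

\subsection{Towers}
A \emph{tower} is a non-trivial composition $\pi:Y\to X$ of blow-ups of points, each center after the first lying on the exceptional curve of the preceding blow-up, together with a rational weight $a>0$. Let $E\cong\PP^1$ be the last exceptional curve, let $\cF$ be the union of the others, and put $v=a\cdot\ord_E$.

For a divisor $Z$ on $Y$, let $Z^\sharp$ be the unique $\QQ$-divisor that differs from $Z$ by a divisor supported on $\cF$ and is orthogonal to the components of $\cF$. If $Z$ is an irreducible curve not contained in $\cF$, then $Z^\sharp\ge Z$ by (0.3). Set
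\[
e=E^\sharp/a,\qquad q=-e^2>0 .
\]
The class $e$ is orthogonal to $N^1(X)$, and $\theta\cdot E=a\,(\theta\cdot e)$ whenever $\theta$ is orthogonal to $\cF$.

Let $T\subseteq X$ be an irreducible curve with $v(T)>0$, and let $\widetilde T$ be its strict transform. Put
\[
c(T)=\frac{[T]}{v(T)}\in N^1(X)_\QQ,\qquad b(T)=\frac{\widetilde T^\sharp}{v(T)}.
\]
Since $\pi^*T=\widetilde T^\sharp+v(T)\,e$, the effective divisor $b(T)$ has class $c(T)-e$. Hence
\begin{equation}\label{Gram}
e\cdot b(T)=q,\qquad b(T_1)\cdot b(T_2)=c(T_1)\cdot c(T_2)-q.
\end{equation}

We next record how these data change when a tower is extended along a curve.

\begin{lemma}\label{Extend}
Let $p\in E\setminus\cF$. Suppose that $\widetilde T$ is smooth at $p$ and meets $E$ there with multiplicity $k\ge1$. Given $m>k$, extend the tower by $m$ blow-ups, at $p$ and at the successive infinitely near points of $\widetilde T$ over $p$. Give the new tower the weight $a'=a/k$, and mark its data with primes. Then
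\[
v'(T)=v(T)+\frac{am}{k},\qquad \frac1{q'}=\frac1q+\frac{a^2m}{k^2},
\]
and $v'(C)=v(C)$ for every curve $C\subseteq X$ whose strict transform on $Y$ misses $p$. Moreover $\cF'$ is connected and meets $E'$ in a single point, and the strict transform of $T$ meets $E'$ in a different point.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_m=E'$ be the total transforms of the new exceptional curves. As $\widetilde T$ is smooth at $p$, no center lies on two new exceptional curves, so $E'$ has coefficient one in each $E_i$. The curve $\widetilde T$ passes through all $m$ centers, and $E$ through exactly the first $k$. Therefore $\ord_{E'}(\widetilde T)=m$ and $\ord_{E'}(E)=k$, which gives the values of $v'$. Since $m>k$, the last center lies on just one exceptional curve, and the strict transform of $T$ is transverse to that curve. This proves the final assertion.

Let $R=E^\sharp/(a^2q)$. This is the unique exceptional $\QQ$-divisor that is orthogonal to $\cF$ and has $R\cdot E=-1$, and $-R^2=1/(a^2q)$. The corresponding divisor for the new tower is
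\[
R'=kR+E_1+\dots+E_m.
\]
Indeed, this is orthogonal to $\cF$, to $E-E_1-\dots-E_k$ and to each $E_i-E_{i+1}$, and its product with $E_m$ is $-1$. Taking squares gives $k^2/(a^2q')=k^2/(a^2q)+m$.
\end{proof}

\subsection{Chains}
Let $W$ be a real vector space with a form of signature $(1,\dim W-1)$. Let $\cA\subseteq W$ be an open convex cone, any two elements of which have positive product. The main example is $\cA=\Amp(X)$.

\begin{definition}
A \emph{chain} in $\cA$ consists of classes $c_1,\dots,c_r\in\cA$ and real numbers $q_1>\dots>q_r>0$ such that:
\begin{enumerate}
\item[(i).] $c_i\cdot c_j>q_j$ whenever $i<j$;
\item[(ii).] for each $j\ge2$ there is a class $\bar c\in\conv(c_1,\dots,c_{j-1})$ with
\[
c_j-(q_j/q_{j-1})\,\bar c\ \in\ \cA.
\]
\end{enumerate}
The chain is \emph{negative} if the matrix $(c_i\cdot c_j-q_r)$ is negative definite.
\end{definition}

\noindent All of these conditions are open. The first two are what is needed for a chain to be approximated by a tower.

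\begin{proposition}\label{Realize}
Let $(c_j,q_j)_{1\le j\le r}$ be a chain in $\Amp(X)$. There exist a tower, and irreducible curves $T_1,\dots,T_r\subseteq X$, for which
\[
\big(c(T_1),\dots,c(T_r);\,q\big)\quad\text{is arbitrarily close to}\quad(c_1,\dots,c_r;\,q_r).
\]
The first center may be taken off any given finite set of curves. One can also arrange that $\cF$ is connected and meets $E$ in a single point $x$, and that $\widetilde T_r$ meets both $\cF$ and $E\setminus\{x\}$.
\end{proposition}

\begin{proof}
We first add an auxiliary term to the chain. Choose an ample class $c_0$ with $c_0\cdot c_j>q_j$ for all $j\ge1$. Then choose $q_0>q_1$ so large that $c_1-(q_1/q_0)c_0$ is ample. The result is again a chain. We show by induction on $j\ge0$ that $(c_0,\dots,c_j;q_j)$ can be approximated arbitrarily well.

For $j=0$ we may assume that $c_0$ is rational. Take a smooth irreducible curve $T_0$ of class $nc_0$, with $n$ large and divisible. Blow up $m=\lfloor n^2q_0\rfloor\ge2$ times along $T_0$, starting at a general point, and put $a=n/m$. Then $v(T_0)=n$, so $c(T_0)=c_0$. In the notation of the preceding proof $R=E_1+\dots+E_m$, so $q=1/(a^2m)=m/n^2$, which tends to $q_0$.

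Now let $j\ge1$. By induction and openness, we may assume that there are a tower and curves with $c(T_i)=c_i$ for $i<j$ and $q=q_{j-1}$. Put
\[
\lambda=q_j/q<1,\qquad \theta=c_j-\lambda e.
\]
We claim that $\theta$ is nef on $Y$. It is orthogonal to $\cF$, and
\[
\theta\cdot E=aq_j>0,\qquad \theta\cdot\widetilde T_i=v(T_i)\,(c_j\cdot c_i-q_j)>0\quad(i<j).
\]
Moreover $\theta=(c_j-\lambda\bar c)+\lambda(\bar c-e)$. The first summand is the pull-back of an ample class. The second is the class of a non-negative combination of the $b(T_i)$, which is supported on $\cF$ and the $\widetilde T_i$. So $\theta$ is non-negative on all the remaining curves as well.

Choose an ample rational class $\theta'$ on $Y$ close to $\theta$, and a point $p\in E$ lying neither on $\cF$ nor on any $\widetilde T_i$. For $n$ large and divisible, let $L$ be a divisor of class $n\theta'$ such that $L-E$ is very ample and $H^1(Y,L-E)=0$. Put $k=L\cdot E$. Since $E\cong\PP^1$, some section $s$ of $L$ cuts out the divisor $k\cdot p$ on $E$.

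Consider the linear series spanned by $s$ and by the sections of $L$ vanishing on $E$. It embeds $Y\setminus E$, and it contains a member that is smooth at $p$. By Bertini's theorem its general member is therefore reduced and irreducible. This member is also smooth at $p$ and cuts out $k\cdot p$ on $E$. Being ample, it is the strict transform of a curve $T_j\subseteq X$, and it meets $\cF$. We have
\[
\frac{[T_j]}n=\pi_*\theta',\qquad \frac{v(T_j)}n=\frac{\theta'\cdot e}{q},\qquad \frac kn=\theta'\cdot E,
\]
and these tend to $c_j$, $\lambda$ and $aq_j$ respectively as $\theta'\to\theta$.

Apply Lemma \ref{Extend} with $m=\lfloor n^2(1-\lambda)q_j\rfloor$, which exceeds $k$ for large $n$. The classes $c(T_i)$ with $i<j$ do not change. Letting first $n\to\infty$ and then $\theta'\to\theta$, we find
\[
\frac{v'(T_j)}{n}\longrightarrow\lambda+(1-\lambda)=1,\qquad
\frac1{q'}\longrightarrow\frac{\lambda}{q_j}+\frac{1-\lambda}{q_j}=\frac1{q_j}.
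\]
So in the new tower $c(T_j)\to c_j$ and $q'\to q_j$, which completes the induction. The incidence statements follow from Lemma \ref{Extend} at the last step, since $\widetilde T_r$ met the old $\cF$ away from $p$.
\end{proof}

\subsection{Existence of Negative Chains}
It remains to solve the inequalities. We place the $c_i$ at the vertices of a very thin simplex.

\begin{lemma}\label{Exist}
Let $r=\dim W$, and let $\delta\in\cA$ satisfy $\delta^2=1$. There is a negative chain in $\cA$ whose classes $c_1,\dots,c_r$ form a basis of $W$ and satisfy $c_i\cdot\delta=1$. If $r\ge2$, one may prescribe for $c_1$ any class in $\cA$ with $c_1\cdot\delta=1$ and $c_1\ne\delta$.
\end{lemma}

\begin{proof}
For $r=1$ take $c_1=\delta$ and $q_1=2$. Suppose that $r\ge2$. Let $\langle\ ,\ \rangle$ be the negative of the given form on $\delta^\perp$, which is Euclidean, and write $c_1=\delta+z_1$. For small $\eps>0$ put $\eps_l=\eps^{3^l}$ for $1\le l\le r-1$, and define $\ell>\eps_1$ by $\ell^2=|z_1|^2-\sum_{l\ge2}\eps_l^2$. There is an orthonormal basis $\eta_1,\dots,\eta_{r-1}$ of $\delta^\perp$ in which
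\[
z_1=\ell\,\eta_1+w_2,\qquad\text{where}\quad w_j=\sum_{l=j}^{r-1}\eps_l\eta_l\quad(2\le j\le r).
\]
For $2\le j\le r$ set
\[
z_j=-\eps_{j-1}\eta_{j-1}+w_j,\qquad c_j=\delta+z_j,\qquad q_j=1+\tfrac12\eps_{j-1}^2.
\]
These classes lie in $\cA$ when $\eps$ is small. Choose $q_1>q_2$ so large that $c_2-(q_2/q_1)c_1\in\cA$.

For $i<j$ the coefficient of $\eta_{j-1}$ in $z_i$ is at least $\eps_{j-1}$, and the later coefficients are those of $w_j$. Hence
\[
c_i\cdot c_j=1-\langle z_i,z_j\rangle\ \ge\ 1+\eps_{j-1}^2-|w_j|^2\ >\ q_j,
\]
which is condition (i).

Next, $w_2$ lies on the segment $[z_1,z_2]$, and $w_j=\frac12(w_{j-1}+z_j)$ for $j\ge3$. Thus $w_j\in\conv(z_1,\dots,z_j)$. For $j\ge3$ take $\bar c=\delta+w_{j-1}$ and $\lambda=q_j/q_{j-1}$. Then
\[
c_j-\lambda\bar c=(1-\lambda)\,\delta+O(\eps_{j-1}).
\]
Here $1-\lambda\ge\frac14\eps_{j-2}^2$ and $\eps_{j-1}=\eps_{j-2}^3$. So this class lies in $\cA$ for small $\eps$, which is condition (ii).

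Finally, the $z_i$ are affinely independent, because $z_j$ is the first of them whose $\eta_{j-1}$-coordinate differs from that of $z_1$. Hence the $c_i$ form a basis, and
\[
\sum_{i,j}y_iy_j\,(q_r-c_i\cdot c_j)=(q_r-1)\Big(\sum_i y_i\Big)^2+\Big|\sum_i y_iz_i\Big|^2
\]
is positive definite.
\end{proof}

\section{Okounkov Bodies on Surfaces}

We keep the surface $X$, of Picard number $\rho$, and compute the bodies attached to the towers just constructed.

\subsection{Additive Cones}
Call $(c_1,\dots,c_\rho;q)$ a \emph{frame} if the $c_i$ are ample classes forming a basis of $N^1(X)_\RR$, and the matrix $G=(q-c_i\cdot c_j)$ is positive definite with negative off-diagonal entries. This is an open condition. The chains of Lemma \ref{Exist} give frames with $q=q_\rho$.

Choose an ordering of $\{1,\dots,\rho\}$. Let $J_k$ consist of its first $k$ elements, and let $G_k$ be the corresponding principal submatrix of $G$. Define
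\[
(u_{k,i})_{i\in J_k}=q\cdot G_k^{-1}(1,\dots,1),\qquad f_k=\sum_{i\in J_k}u_{k,i}\,c_i,\qquad s_k=\sum_{i\in J_k}u_{k,i}-1 .
\]
All the $u_{k,i}$ are positive by (0.3), so $f_1,\dots,f_\rho$ is a basis of ample classes. The definition gives
\begin{equation}\label{Foot}
f_k\cdot c_j=q\,s_k\qquad(j\in J_k),
\end{equation}
and in particular $s_k>0$. Let $\Sigma$ be the simplicial cone spanned by the $f_k$. It depends continuously on the frame. Note that $f_1$ is a multiple of the first class in the ordering. For the frames of Lemma \ref{Exist}, \eqref{Foot} shows that $f_\rho$ is a positive multiple of $\delta$.

\begin{proposition}\label{Additive}
Suppose that a tower and curves $T_1,\dots,T_\rho$ give a frame, with $c_i=c(T_i)$. For any flag $Y\supseteq E\supseteq\{x\}$, each $\Delta(f_k)$ is a rational triangle or quadrilateral, and
\[
\Delta\Big(\sum y_kf_k\Big)=\sum y_k\,\Delta(f_k)
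\]
for all $y_k\ge0$, not all zero.
\end{proposition}

\begin{proof}
Write $b_i=b(T_i)$. By \eqref{Gram} the intersection matrix of the $b_i$ is $-G$. Hence $\cF\cup\widetilde T_1\cup\dots\cup\widetilde T_\rho$ is negative definite. Consider the effective $\QQ$-divisors
\[
B_k=\sum_{i\in J_k}u_{k,i}\,b_i,\qquad M_k=e+B_k .
\]
(The $M_k$ play the role of the Minkowski basis in \cite{LS}.) The class of $M_k$ is $f_k-s_ke$. It is orthogonal to $\cF$, and by \eqref{Foot} also to $\widetilde T_j$ for $j\in J_k$. Moreover $M_k\cdot E=aqs_k>0$. These curves include all components of $M_k$, so $M_k$ is nef.

Let $\xi=\sum y_kf_k$, where we may assume the $y_k$ rational, and put $y_0=\sum_{k\ge1}y_ks_k$. We write down the Zariski decomposition of
\[
\xi-tE=(\xi-at\,e)+t\,(E^\sharp-E).
\]
Since $\xi-y_0e=\sum_{k\ge1} y_kM_k$, the class $\xi-at\,e$ is nef for $0\le at\le y_0$. In this range it is the positive part, and $N_t=t(E^\sharp-E)$. Now let $1\le k\le\rho$ and $at=y_0+\dots+y_{k-1}+z$, with $0\le z\le y_k$. Put
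\begin{equation}\label{ZD}
\begin{aligned}
P_t&=(y_k-z)M_k+\sum_{l>k}y_lM_l,\\
N_t&=t(E^\sharp-E)+\sum_{1\le l<k}y_lB_l+zB_k.
\end{aligned}
\end{equation}
These add up to $\xi-tE$, and $P_t$ is nef. The effective divisor $N_t$ is supported on $\cF$ and on the $\widetilde T_j$ with $j\in J_k$, all of which are orthogonal to $P_t$. So \eqref{ZD} is the Zariski decomposition. The positive part vanishes at $at=y_0+\dots+y_\rho$, so this value of $t$ is $\mu$.

By (0.5), the lower and upper boundaries of $\Delta(\xi)$ both start at the origin, because $\xi\cdot E=0$, and they meet again at $t=\mu$. Each consists of segments of horizontal widths $y_0/a,\dots,y_\rho/a$. These widths are linear in $\xi$, and by \eqref{ZD} the slopes are rational numbers independent of $\xi$. Minkowski addition of convex polygons adds the edges with the same outer normal, so $\Delta$ is additive on $\Sigma$. For $\xi=f_k$ only two of the widths are non-zero, which leaves at most four vertices.
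\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(i)]
It is enough to find a negative chain giving a frame whose cone $\Sigma$ contains $\xi_0$ and $\xi_1$ in its interior. Indeed, this property persists for nearby frames, so Propositions \ref{Realize} and \ref{Additive} then apply.

If $\rho=1$, the chain of Lemma \ref{Exist} will do. Otherwise choose non-proportional ample classes $c$ and $\delta$ of which $\xi_0$ and $\xi_1$ are strictly positive combinations. Scale them so that $\delta^2=c\cdot\delta=1$. Take the chain of Lemma \ref{Exist} with $c_1=c$, and the natural ordering. Then $c,\delta\in\Sigma$.

Choose interior points $c',\delta'$ of $\Sigma$ close to $c,\delta$. There is an isometry $g$ of $N^1(X)_\RR$, close to the identity, that carries the plane spanned by $c',\delta'$ onto the plane spanned by $c,\delta$. Then $g^{-1}\xi_0$ and $g^{-1}\xi_1$ are positive combinations of $c'$ and $\delta'$, so they are interior to $\Sigma$. By openness, $(gc_j,q_j)$ is still a negative chain, and its cone is $g\Sigma$.
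\end{proof}

\subsection{Big Classes}
For a big class we carry out the construction in the orthogonal complement of the curves on which its positive part vanishes.

\begin{proof}[Proof of Theorem \ref{ThmA}(ii)]
Let $\xi_0=P+N$ be the Zariski decomposition, and let $\Gamma_1,\dots,\Gamma_h$ be the irreducible curves orthogonal to $P$. By the Hodge index theorem they form a negative definite configuration, and they include the components of $N$. Let $W$ be their orthogonal complement, of dimension $r=\rho-h$.

Let $\Gamma$ be the combination of the $\Gamma_l$ with $\Gamma\cdot\Gamma_l=-1$ for all $l$. Its coefficients are positive by (0.3). Write $P$ as the sum of an ample class and an effective divisor. One then sees that for small $\eps>0$ the class $P-\eps\Gamma$ is positive on every curve and has positive square, so it is ample. Thus $P$ lies in the open convex cone
\[
\cA=\{\,w\in W\mid w-\eps\Gamma\text{ is ample for some }\eps>0\,\}.
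\]
Every $w\in\cA$ is nef and big. Hence $w-\eps\Gamma$ is in fact ample for all sufficiently small $\eps>0$.

Apply Lemma \ref{Exist} to $\cA$, with $\delta$ proportional to $P$. The computation \eqref{Foot}, carried out in $W$, shows that $P$ is a strictly positive combination of the $c_i$. For small $\eps>0$ the classes $c_i'=c_i-\eps\Gamma$, with the same $q_i$, form a chain in $\Amp(X)$. This chain has two further open properties.
\begin{enumerate}
\item[(a).] The class $\xi_0$ has strictly positive coordinates in the basis $c'_1,\dots,c'_r,\Gamma_1,\dots,\Gamma_h$.
\item[(b).] The symmetric matrix with blocks $(c'_i\cdot c'_j-q_r)$, $(c'_i\cdot\Gamma_l)$ and $(\Gamma_l\cdot\Gamma_{l'})$ is negative definite.
\end{enumerate}
For (b), note that the mixed block vanishes at $\eps=0$.

By Proposition \ref{Realize} we may therefore assume that $c_i'=c(T_i)$ and $q_r=q$, for a tower centered off the $\Gamma_l$. By (b), the set $\cN$ consisting of the components of $\cF$, the $\widetilde T_i$ and the $\Gamma_l$ is negative definite. Fix any point $x\in E$.

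Let $\xi=\sum y_ic_i'+\sum z_l\Gamma_l$ have positive rational coordinates. Its negative part is supported on the $\Gamma_l$, so (0.5) applies. We have
\[
\xi-tE\ \equiv\ \sum y_i\,b(T_i)+\sum z_l\Gamma_l+\Big(\sum y_i\Big)e-tE .
\]
For $0\le at\le\sum y_i$ the right-hand side is effective and supported on $\cN\cup\{E\}$. At the endpoint it is supported on $\cN$, and hence is not big. So $\mu=\sum y_i/a$, which is linear in $\xi$, and every $N_t$ is supported on $\cN$.

Now consider the quadruples $(t,u,\xi,Z)$, where $Z$ is an effective $\RR$-divisor supported on $\cN$, satisfying
\begin{gather*}
0\le at\le\sum y_i,\qquad (\xi-tE-Z)\cdot C\ge0\quad(C\in\cN),\\
\ord_x(Z|_E)\ \le\ u\ \le\ (\xi-tE)\cdot E-\sum_{x'\ne x}\ord_{x'}(Z|_E).
\end{gather*}
They form a rational polyhedral cone, and so does the image of this cone under the projection forgetting $Z$. For $t<\mu$, (0.4) shows that $N_t$ is the least $Z$ satisfying the first line. The interval in the second line grows as $Z$ decreases. By (0.5), the fibre of the projected cone over $\xi$ is therefore $\Delta(\xi)$. In view of (a), this proves the assertion.
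\end{proof}

\subsection{The Number of Vertices}
The polygons of Proposition \ref{Additive} have $\rho$ interior break points. We choose the flag point and the ordering so that both boundaries bend at each of them. The mechanism that produces a bend on both sides is the one studied in \cite{RS}.

\begin{proof}[Proof of Theorem \ref{ThmD}]
Take the chain of Lemma \ref{Exist} with $\delta$ proportional to $D$, and an ordering that begins with the index $\rho$. Then $D\in\Sigma$. After applying an isometry close to the identity, we may assume that $D$ is interior to $\Sigma$. Realize the chain as in Proposition \ref{Realize}, and use the point $x=\cF\cap E$ for the flag. Write $D=\sum y_kf_k$, with all $y_k>0$.

Put $B_0=0$ and $M_0=e$. For $1\le k\le\rho$, the divisor $B_k-B_{k-1}=M_k-M_{k-1}$ is a combination of the $b_i$ with $i\in J_k$. It is orthogonal to $b_j$ for $j\in J_{k-1}$. For the remaining index $j\in J_k$, its product with $b_j$ is $-M_{k-1}\cdot b_j\le-q<0$. By (0.3) all of its coefficients are positive, and in particular so is that of $b_\rho$.

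Since $\widetilde T_\rho$ meets the connected curve $\cF$, the support of $b_\rho$ contains $\cF$. So $b_\rho$ meets $E$ both at $x$ and at another point. It follows from (0.5) and \eqref{ZD} that the slopes of $\alpha$ and $\beta$ both change at each of the $\rho$ values $at=y_0+\dots+y_{k-1}$. At these values $\beta-\alpha=P_t\cdot E>0$. Together with the two endpoints, this gives $2\rho+2$ vertices.

The upper bound is due to \cite{MNR}. We recall the argument. Consider any flag $(E,x)$ on a model $X'$. Since $D$ is nef, (0.4) gives $N_t\le(t/t')N_{t'}$ for $t<t'$. So the support of $N_t$ increases with $t$, and $N_t$ is affine in $t$ as long as its support is constant. Thus $\Delta(D)$ has at most two vertices for each change of support in $(0,\mu)$, and at most two at each end.

Let $Y=X$ if $E$ is not exceptional. Otherwise let $Y$ be obtained by blowing up the successive centers of $E$. The negative parts on $X'$ differ from the pull-backs of those on $Y$ by a linear function of $t$, so changes of support may be counted on $Y$.

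If $Y=X$ there are at most $\rho-1$ changes, and hence at most $2\rho+2$ vertices. Otherwise the left end is a point, and $N_t\ge t(E^\sharp-E)$ contains $\cF$ for every $t>0$. So there are at most $\rho$ changes. If there are exactly $\rho$, then the final support spans a hyperplane in $N^1(Y)_\RR$. In that case $P_t\to0$ as $t\to\mu$, so the right end is also a point. In every case there are at most $2\rho+2$ vertices.
\end{proof}

\section{Higher Dimensions}

Now let $X$ be a smooth projective variety of dimension $d\ge2$.

\subsection{An Upper Bound for Mixed Volumes}
The following inequality comes from Bernstein's theorem \cite{Be} by the usual polyhedral homotopy (cf.\ \cite{HS}). We include the proof for completeness.

\begin{lemma}\label{Upper}
For any flag over $X$ and any ample classes $L_1,\dots,L_d$,
\[
d!\cdot\MV\big(\Delta(L_1),\dots,\Delta(L_d)\big)\ \le\ (L_1\cdots L_d).
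\]
\end{lemma}

\begin{proof}
We may assume that the $L_i$ are very ample divisors. Fix $m\ge1$, and let $S_i$ be the finite set of valuation vectors of non-zero sections of $mL_i$. Choose local coordinates $z_1,\dots,z_d$ adapted to the flag, and local trivializations of the bundles. For each $\sigma\in S_i$, take a section $s_{i,\sigma}$ whose lexicographically lowest term is $z^\sigma$.

For positive integers $w_1\gg\dots\gg w_d$, the term $z^\sigma$ is the only one of lowest weight in each of these finitely many power series. Therefore
\[
\tau^{-w\cdot\sigma}\,s_{i,\sigma}(\tau^{w_1}z_1,\dots,\tau^{w_d}z_d)\longrightarrow z^\sigma\qquad(\tau\to0),
\]
uniformly on compact sets.

Bernstein's theorem states that a general system
\[
\sum_{\sigma\in S_i}\lambda_{i,\sigma}z^\sigma=0\qquad(1\le i\le d)
\]
has exactly $d!\cdot\MV(\conv S_1,\dots,\conv S_d)$ solutions in $(\CC^*)^d$, all simple. These solutions persist for small $\tau\ne0$. We obtain sections of $mL_1,\dots,mL_d$ with at least that many simple common zeroes. The bundles are globally generated, so the number of such zeroes is at most $m^d(L_1\cdots L_d)$. Now divide by $m^d$ and let $m\to\infty$ through the factorials.
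\end{proof}

\subsection{Construction of the Flag}
We cut down to a surface, as in \cite{W2}, and then use the flag of Theorem \ref{ThmA}.

\begin{proof}[Proof of Theorem \ref{ThmB}]
By homogeneity we may assume that the $A_j$ are very ample. Choose general sections $h_j$ of $A_j$, and put
\[
Y_j=\{h_1=\dots=h_j=0\},\qquad S=Y_{d-2}.
\]
Apply Theorem \ref{ThmA}(i) to $S$ and the restrictions of $\xi_0,\xi_1$. We get a sequence of point blow-ups $S'\to S$, and a flag $(E,x)$ on $S'$ whose bodies $\Delta_S$ are additive on a cone $\Sigma$.

Blow up the same sequence of points on $X$. The strict transforms of the $Y_j$ are smooth, the last one is $S'$, and together with $E$ and $x$ they form a flag over $X$. Let $U$ consist of the ample classes whose restrictions to $S$ are interior to $\Sigma$.

By Serre vanishing, sections of large multiples of an ample divisor extend from $S$ to $X$. Hence
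\[
\{0\}\times\Delta_S(\xi|_S)\ \subseteq\ \Delta(\xi)\qquad(\xi\in U).
\]
Also $\Delta(A_j)$ contains the segment $[0,\nu(h_j)]$. The first non-zero coordinate of $\nu(h_j)$ is the $j$-th, and it equals one. So the map
\begin{equation}\label{Shear}
\RR^{d-2}\times\RR^2\longrightarrow\RR^d,\qquad(\sigma,w)\longmapsto\sum_j\sigma_j\,\nu(h_j)+(0,w)
\end{equation}
preserves volume. For $\xi,\eta\in U$, monotonicity of mixed volumes now gives
\[
d!\cdot\MV\big(\Delta(A_1),\dots,\Delta(A_{d-2}),\Delta(\xi),\Delta(\eta)\big)\ \ge\ 2\MV\big(\Delta_S(\xi|_S),\Delta_S(\eta|_S)\big).
\]
Additivity on $S$ and the volume formula show that the right-hand side equals
\[
\tfrac12\big((\xi+\eta)^2-\xi^2-\eta^2\big)\cdot S\ =\ (A_1\cdots A_{d-2}\cdot\xi\cdot\eta).
\]
Lemma \ref{Upper} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
We may assume that $A$ is very ample. Use the flag just constructed, with all the $A_j$ and both $\xi_i$ equal to $A$. Let $U'\subseteq U\cup\{0\}$ be a rational polyhedral cone with $A$ in its interior. Let $Q$ be the cone generated by the points $(\nu(h_j),A)$ and by the sets
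\[
\big(\{0\}\times\Delta_S(\xi'|_S)\big)\times\{\xi'\},\qquad 0\ne\xi'\in U'.
\]
It is rational polyhedral by Theorem \ref{ThmA}(i), and it is contained in $\Delta(X)$.

Write $\xi=A+\eta$. For $\sigma$ in the standard simplex $\Pi\subseteq\RR^{d-2}$, put
\[
\xi_\sigma=\Big(1-\sum\sigma_j\Big)A+\eta .
\]
There is a constant $C$ such that $\xi_\sigma\in U'$ whenever $1-\sum\sigma_j\ge C\|\eta\|$. For these $\sigma$, the fibre $Q_\xi$ contains the image of $\{\sigma\}\times\Delta_S(\xi_\sigma|_S)$ under \eqref{Shear}. The remaining part of $\Pi$ has volume $O(\|\eta\|)$, and on it $(\xi_\sigma^2\cdot A^{d-2})=O(\|\eta\|^2)$. Therefore
\begin{align*}
\vol_{\RR^d}(Q_\xi)\ &\ge\ \frac12\int_\Pi(\xi_\sigma^2\cdot A^{d-2})\,d\sigma-O(\|\eta\|^3)\\
&=\ \frac{(A^d)}{d!}+\frac{(\eta\cdot A^{d-1})}{(d-1)!}+\frac{(\eta^2\cdot A^{d-2})}{2\,(d-2)!}-O(\|\eta\|^3).
\end{align*}
The last expression agrees with $\vol_{\RR^d}(\Delta(\xi))=(\xi^d)/d!$ up to $O(\|\eta\|^3)$.
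\end{proof}

\section{Examples}

Abelian surfaces show that the two restrictions in Theorem \ref{ThmA} are needed.

\begin{example}\textbf{(The blow-up is necessary.)}
Let $X$ be an abelian surface with $\rho\ge3$, and take a flag $X\supseteq C\supseteq\{x\}$. The right-hand endpoint $\mu(\xi)$ of $\Delta(\xi)$ satisfies $(\xi-\mu(\xi)C)^2=0$. If $\Delta$ were additive, or $\Delta(X)$ polyhedral, over an open set of classes, then $\mu$ would agree with a linear function on a smaller open set. The linear map $\xi\mapsto\xi-\mu(\xi)C$ would then have a totally isotropic image of dimension at least $\rho-1\ge2$. This contradicts the Hodge index theorem. \qed
\end{example}

\begin{example}\label{Four}\textbf{(The cone cannot be prescribed.)}
Let $X=C\times C$, where $C$ is an elliptic curve. Let $g_1,g_3$ be twice the classes of the two fibres, and let $g_2,g_4$ be the classes of the diagonal and the antidiagonal. Then
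\[
g_1+g_3=g_2+g_4,\qquad g_i^2=0,\qquad g_i\cdot g_j>0\quad(i\ne j).
\]
Fix an ample class $H$ and put $\xi_i=g_i+H/n$. We claim that for large $n$ no flag over $X$ makes $\Delta$ additive on the cone spanned by $\xi_1,\dots,\xi_4$.

Suppose that such flags exist for infinitely many $n$, and put $K_i=\Delta(\xi_i)$. Then
\[
K_1+K_3=K_2+K_4,\qquad 2\MV(K_i,K_j)=\xi_i\cdot\xi_j .
\]
Each $K_i$ contains the origin, so it lies in $K_1+K_3$, which has bounded area. After applying an element of $\mathrm{SL}_2(\RR)$ depending on $n$, we may assume that $K_1+K_3$ also has bounded diameter. Along a subsequence the $K_i$ then converge.

The limits have area zero and positive pairwise mixed areas, so they are four pairwise non-parallel segments. But two such pairs of segments cannot have the same Minkowski sum. \qed
\end{example}

\section{Questions and Open Problems}

The main question left open is whether every argument in Theorem \ref{ThmB} can be allowed to move.

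\begin{question}
Let $X$ have dimension $d\ge3$, and let $\xi_0$ be an ample class. Is there a flag over $X$ for which $\Delta$ is additive near $\xi_0$?
\end{question}

\noindent The flag of \S3 will not do in general, because its first step already sees the boundary of the pseudo-effective cone of $X$. For the same reason, our results do not settle the problem posed in \cite[\S7]{LM} of finding a globally polyhedral cone on a Fano variety.

On surfaces, Example \ref{Four} rules out additivity on large cones, but it does not rule out piecewise linearity.

\begin{question}
Given a compact set of ample classes on a surface, is there a flag over the surface for which $\Delta(X)$ is rational polyhedral over a neighborhood of that set?
\end{question}

\end{document}
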